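\documentclass[12pt]{article}
\usepackage{fullpage}
\usepackage{amsmath, amsfonts, amssymb, amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{claim}{Claim}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\C}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\nonedges}{\overline{e}}
\newcommand{\CE}{\textup{\textsc{Cluster Editing}}}
\newcommand{\Clique}{\textup{\textsc{Clique}}}

\title{Cluster Editing on $H$-Free Graphs: A Complete Trichotomy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \CE{} problem, or unweighted \textsc{Correlation Clustering}, asks for the fewest edge insertions and deletions that turn a graph into a disjoint union of cliques. After proving it NP-hard on $P_4$-free graphs, Lafond, L\'opez S\'anchez and Luo asked for a dichotomy that tells which forbidden induced subgraphs make the problem polynomial-time solvable and which leave it NP-hard.

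We determine the complexity of \CE{} on $H$-free graphs for every graph $H$, and find that there are three cases. The problem is in P if $H$ is an induced subgraph of the paw or of the co-diamond. If $H$ is an edgeless graph on at least four vertices, it can be solved in time $n^{O(\log n)}$, but not in polynomial time unless FPT $=$ W[1]. For every other $H$, it is NP-complete. Hence, under standard assumptions, the requested dichotomy does not exist: \CE{} is NP-intermediate on graphs of independence number at most $\alpha$, for every fixed $\alpha\geq 3$. Along the way we show that the problem is in P for $\alpha=2$ and NP-complete on split graphs. Our algorithms reconstruct an optimal clustering exactly from a series of increasingly fine approximations, using the fact that few vertices can be nearly indifferent between two clusters.
\end{abstract}

\section{Introduction}

Many clustering tasks start from pairwise comparisons, each of which declares two objects similar or dissimilar. When the similar pairs are viewed as the edges of a graph, the partition that contradicts the fewest comparisons is given by a closest \emph{cluster graph}, that is, a closest disjoint union of cliques. Finding it is the \CE{} problem, which is known as \textsc{Correlation Clustering} in machine learning~\cite{BBC04} and is also a standard model in computational biology~\cite{SST04}.

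The problem is NP-hard~\cite{BBC04,KM86,SST04}, even on graphs of bounded degree~\cite{KU12}, and APX-hard~\cite{CGW05}. Exact polynomial-time algorithms are known on few classes. On triangle-free graphs the problem reduces to maximum matching, an observation that goes back to Fridman~\cite{Fri71}, and on unit interval graphs it can be solved by dynamic programming~\cite{Man10}. More is known about \textsc{Cluster Deletion}, in which insertions are forbidden. That variant is in P on cographs~\cite{GHN13} and split graphs~\cite{BDV15}, and NP-hard on permutation graphs~\cite{GHPR25} and on graphs of independence number two~\cite{GHN13}.

The work closest to ours is that of Lafond, L\'opez S\'anchez and Luo~\cite{LLL25}. They showed that \CE{} is NP-hard on $P_4$-free graphs and solvable in cubic time on $\{P_4,C_4\}$-free graphs. As the general goal of this line of research, they proposed a P versus NP-hard dichotomy in terms of forbidden induced subgraphs.

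\vspace{3mm}
\noindent\textbf{Our contributions.}
We answer this question for every single forbidden graph $H$. The answer is not a dichotomy, because of the graphs of bounded independence number. On these graphs we give an exact $n^{O(\log n)}$ time algorithm. We also show that, already on graphs covered by three cliques, the problem is at least as hard as finding a clique of logarithmic size, a classical problem with the same brute-force running time~\cite{PY96}. Quasi-polynomial algorithms on $H$-free graphs, such as the one for \textsc{Independent Set} on $P_t$-free graphs~\cite{GL20}, are usually taken as a sign that a polynomial algorithm exists. Here, a polynomial algorithm would imply FPT $=$ W[1].

We also identify a new tractable class, namely the graphs with no induced \emph{co-diamond} (an edge plus two isolated vertices). It contains all graphs of independence number two, on which editing is therefore easier than deletion. On split graphs the situation is reversed, as we show that editing is NP-hard. Recall that the \emph{paw} is a triangle with a pendant edge. The full classification is as follows, where $n$ is the number of vertices of the input.

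\begin{theorem}\label{thm:main}
Let $H$ be a graph. The following hold for \CE{} on $H$-free graphs.
\begin{itemize}
\item If $H$ is an induced subgraph of the paw or of the co-diamond, the problem is in P.
\item If $H$ is edgeless and has at least four vertices, the problem can be solved in time $n^{O(\log n)}$, and so it is not NP-hard unless $\mathrm{NP}\subseteq\mathrm{DTIME}(n^{O(\log n)})$. It is not in P unless $\mathrm{FPT}=\mathrm{W}[1]$.
\item In all other cases, the problem is NP-complete.
\end{itemize}
\end{theorem}

Our two algorithms rest on the same observation. Suppose that, in an optimal clustering, many vertices could each be moved to some cluster at a loss of at most $t$. If these vertices contain a dense set $X$, then moving all of $X$ at once loses $t|X|$ but earns $\Omega(|X|^2)$. When the independence number is bounded, there can thus be only $O(t)$ such vertices. Consequently, if we know how strongly each vertex is attracted to each cluster up to an error of $t$, only $O(t)$ vertices per cluster remain undecided. We show that a constant number of guessed bits per cluster then suffices, on average, to halve the error.

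Placing the clear-cut vertices first and recursing on the others is an idea from the approximation schemes of Giotis and Guruswami~\cite{GG06} and Karpinski and Schudy~\cite{KS09}, and our guesses use low-rank approximation in the manner of Frieze and Kannan~\cite{FK99}. The bound on the number of undecided vertices is what lets us continue until the solution is exact. All our algorithms are deterministic, and none of our lower bounds uses the Exponential Time Hypothesis, whose refutation was recently announced (see~\cite{KPSXZ26}).

\section{Preliminaries}

We write $[n]=\{1,\ldots,n\}$, and logarithms are in base $2$. A graph is \emph{$H$-free} if it has no induced subgraph isomorphic to $H$. We use $G+H$ for the disjoint union, $rH$ for $r$ disjoint copies of $H$, $G\vee H$ for the join, and $\overline{G}$ for the complement. The \emph{claw} is $K_{1,3}$, the \emph{diamond} is $K_4$ minus an edge, and the co-diamond is $K_2+2K_1$. For a vertex set $X$, we denote by $e(X)$ and $\nonedges(X)$ the numbers of edges and non-edges inside $X$. A vertex is not counted among its own non-neighbors.

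A \emph{clustering} of $G=(V,E)$ is a partition $\C$ of $V$ into \emph{clusters}. Its \emph{cost} is the number of edges between clusters plus the number of non-edges inside clusters, and it is \emph{optimal} if its cost is minimum.

\vspace{2mm}
\noindent\CE\\
\emph{Input}: A graph $G$ and an integer $b$.\\
\emph{Question}: Does some clustering of $G$ cost at most $b$?

\vspace{2mm}
\noindent\textbf{Gains and moves.}
Put $s(u,v)=1$ if $uv\in E$, $s(u,v)=-1$ if $u,v$ are distinct and non-adjacent, and $s(v,v)=0$. The \emph{score} of $v$ for a set $X$ is $s(v,X)=\sum_{u\in X}s(u,v)$. We also put
\[
s(X)=e(X)-\nonedges(X)=\tbinom{|X|}{2}-2\nonedges(X).
\]
The \emph{gain} of $\C$ is $\sum_{C\in\C}s(C)$. The cost equals $|E|$ minus the gain, so we always maximize the gain. A cluster that induces the complete bipartite graph $K_{a,b}$ gains
\begin{equation}\label{eq:biclique}
\tfrac12\big(a+b-(a-b)^2\big).
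\end{equation}

Moving a vertex $v$ from its cluster $C$ to another cluster $D$, which may be a new empty cluster, decreases the gain by $s(v,C)-s(v,D)$. We call this number the \emph{slack} of the move. In an optimal clustering all slacks are non-negative.

\begin{lemma}\label{lem:move}
Suppose that every $v\in X$ is given a destination other than its own cluster, with slack $\mu(v)$. Assume that the vertices of $X$ have a common destination or a common origin. Let $X_1,X_2,\ldots$ be the partition of $X$ by origin in the first case, and by destination in the second. Then performing all the moves increases the gain by
\[
s(X)+\sum_j s(X_j)-\sum_{v\in X}\mu(v).
\]
\end{lemma}

\begin{proof}
The term $-\sum_v\mu(v)$ accounts correctly for the pairs with one end in $X$. With a common destination, it also contains $-2\sum_j s(X_j)$, while the true change inside $X$ is $s(X)-\sum_js(X_j)$. With a common origin, it contains $-2s(X)$, while the true change is $\sum_j s(X_j)-s(X)$.
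\end{proof}

Two vertices are \emph{twins} if their closed neighborhoods are equal.

\begin{proposition}[\cite{Guo09}]\label{prop:twins}
No optimal clustering separates two twins.
\end{proposition}

The next lemma slightly extends the known result on triangle-free graphs.

\begin{lemma}\label{lem:cliques}
Every $\{\text{diamond},K_4\}$-free graph has an optimal clustering whose clusters are cliques. In particular, the maximum gain of a triangle-free graph is the size of a maximum matching.
\end{lemma}

\begin{proof}
Take an optimal clustering with as many clusters as possible, and a cluster $C$ of size $c\geq2$. Every $v\in C$ has $s(v,C)\geq1$, so $G[C]$ has minimum degree at least $c/2$. If $c\leq3$, then $C$ is a clique. If $c\geq4$, then $G[C]$ is Hamiltonian by Dirac's theorem and has a matching of size $\lfloor c/2\rfloor$. A graph on $c\geq 4$ vertices with no diamond subgraph has at most $\lfloor c^2/4\rfloor$ edges~\cite{Dir63}, and so $s(C)\leq2\lfloor c^2/4\rfloor-\binom c2=\lfloor c/2\rfloor$. Splitting $C$ along the matching contradicts our choice.
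\end{proof}

\noindent\textbf{Labelings.}
Our algorithms describe a clustering by a \emph{labeling} $x:V\to[p]$, whose clusters are the non-empty sets $C_i=x^{-1}(i)$. We write $h_i(v)=s(v,C_i)$. In Section~\ref{sec:codiamond} only, we also allow a label $0$. Each vertex labeled $0$ forms a cluster by itself, and we put $h_0(v)=0$. A labeling is optimal if its clustering is, in which case $x(v)$ maximizes $h_i(v)$ over all labels $i$.

A label $i$ is \emph{$t$-close} for $v$ if $h_i(v)\geq h_{x(v)}(v)-t$. We denote by $B(t)$ the set of vertices that have at least two $t$-close labels, and by $B_i(t)$ the set of vertices of $B(t)$ for which $i$ is $t$-close. To \emph{guess} an object means to branch over all possibilities. A branch is abandoned as soon as it violates a size bound that we prove for correct guesses.

\section{Cluster Editing on split graphs and other hard classes}\label{sec:hard}

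We begin with the NP-complete cases. They come down to nine graphs.

\begin{lemma}\label{lem:nine}
Suppose that $H$ has an edge and is not an induced subgraph of the paw or of the co-diamond. Then $H$ contains one of the following as an induced subgraph:
\[
P_4,\quad P_3+K_1,\quad \text{claw},\quad \text{diamond},\quad K_4,\quad C_4,\quad 2K_2,\quad K_3+K_1,\quad K_2+3K_1.
\]
\end{lemma}

\begin{proof}
Suppose that $H$ has an edge and contains none of them. Being $2K_2$-free, it has exactly one component with an edge. If this component is $K_2$, then there are at most two other vertices, and $H$ is an induced subgraph of the co-diamond. Otherwise the component contains $P_3$ or $K_3$, so $H$ has no isolated vertex and is connected. A connected $\{P_4,C_4\}$-free graph has a universal vertex $u$. The graph $H-u$ has no induced $P_3$, $K_3$, $3K_1$ or $2K_2$. It is thus an induced subgraph of $K_2+K_1$, and $H$ is an induced subgraph of the paw.
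\end{proof}

\CE{} is NP-hard on joins of two cluster graphs~\cite[Section 3]{LLL25}. Such a join is $\{P_4,P_3+K_1\}$-free: both graphs have connected complements, so an induced copy would lie on one side of the join, which is $P_3$-free. Four reductions cover the seven other graphs.

\begin{lemma}\label{lem:line}
\CE{} is NP-hard on $\{\text{claw},\text{diamond},K_4\}$-free graphs.
\end{lemma}

\begin{proof}
Let $\beta(F)$ be the minimum number of edges whose deletion makes $F$ bipartite. Computing $\beta(F)$ is NP-hard on cubic graphs~\cite{Yan78}. We may assume that $F$ is also triangle-free. Indeed, we can replace each edge $uv$ by a copy of $K_{3,3}$ minus an edge $ab$, together with the edges $ua$ and $bv$, and this preserves $\beta$. In a cubic graph, $\beta(F)$ is also the minimum number of \emph{vertices} whose deletion makes $F$ bipartite, since a deleted vertex can be put back on a side where it has at most one neighbor.

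Let $G$ be the line graph of $F$, which is $\{\text{claw},\text{diamond},K_4\}$-free. Its cliques are the sets of edges with a common end. By Lemma~\ref{lem:cliques}, its maximum gain is the maximum of $\sum_v\binom{d^+(v)}2$ over the orientations of $F$, where $d^+$ is the out-degree. This sum is $|E(F)|$ minus the number of vertices that are neither sources nor sinks. A set of vertices can be made to consist of sources and sinks exactly when it induces a bipartite graph. So the maximum gain is $|E(F)|-\beta(F)$.
\end{proof}

The next three reductions start from an instance $(F,k)$ of \Clique{}. In them, $n=|V(F)|$, and we assume that $6\leq k<n$ and $\binom k2\leq|E(F)|$.

\begin{lemma}\label{lem:split}
\CE{} is NP-hard on split graphs, and hence on $\{C_4,2K_2\}$-free graphs.
\end{lemma}

\begin{proof}
Put $N=n^6$, $r_1=\binom k2$, $r_2=n-k$ and $M_i=\lceil(N+n)/r_i\rceil$. The clique of our split graph is $Q=Q_1\cup Q_2\cup V(F)$, where $|Q_1|=|Q_2|=N$. Its independent set contains $M_1$ \emph{copies} of each $uv\in E(F)$, with neighborhood $Q_1\cup (V(F)\setminus\{u,v\})$, and $M_2$ copies of each $v\in V(F)$, with neighborhood $Q_2\cup(V(F)\setminus\{v\})$. A cluster with $a$ vertices of $Q$, with $b$ copies, and with $d$ non-edges between these two parts gains
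\begin{equation}\label{eq:split}
a^2-\tfrac12(b-a)(b-a-1)-2d\ \leq\ a^2.
\end{equation}
We show that $F$ has a $k$-clique if and only if some clustering gains at least $|Q|^2/2$.

\medskip\noindent
$(\Rightarrow)$: Let $S$ be a $k$-clique. Form one cluster from $Q_1\cup(V(F)\setminus S)$ and equally many copies of edges inside $S$. Form another from $Q_2\cup S$ and equally many copies of vertices outside $S$. Leave the other copies as singletons. Equality holds in~\eqref{eq:split}, so the gain is $a_1^2+a_2^2$ with $a_1+a_2=|Q|$, which is at least $|Q|^2/2$.

\medskip\noindent
$(\Leftarrow)$: Take an optimal clustering. By Proposition~\ref{prop:twins}, each $Q_i$ lies in a cluster $C_i$. If $C_1=C_2$, every copy has score at most $n$ for $C_1\cap Q$, so the $b$ copies in $C_1$ contribute at most $bn-\binom b2\leq n^2$. The other clusters gain at most $n^2$ in total, and the gain is at most $\binom{|Q|}2+2n^2<|Q|^2/2$.

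Thus $C_1\neq C_2$. If these two clusters contain $n'$ vertices of $F$, the upper bounds in~\eqref{eq:split} add up to at most $2N^2+2Nn'+n^2$, whereas $|Q|^2/2\geq2N^2+2Nn$. Hence $n'=n$, and each $C_i$ comes within $n^2$ of its upper bound. It therefore has $b\geq N-2n$ and $d\leq n^2$, so at least $N-3n^2$ of its copies are adjacent to all of $C_i\cap Q$. Since $M_i\geq n^4$, we have $(r_i-1)M_i<N-3n^2$, and these are copies of at least $r_i$ different objects. For $S=V(F)\cap C_2$, this says that $S$ spans at least $\binom k2$ edges of $F$ and misses at least $n-k$ vertices. So $S$ is a $k$-clique.
\end{proof}

\begin{lemma}\label{lem:coclaw}
\CE{} is NP-hard on $(K_3+K_1)$-free graphs.
\end{lemma}

\begin{proof}
Let $T$ be the vertex-edge incidence graph of $F$, with one pendant vertex attached to each vertex of $V(F)$. Put $N=k+\binom k2$ and $G=K_{N-4}\vee T$. An induced $K_3+K_1$ cannot use a universal vertex, and $T$ is bipartite, so $G$ is $(K_3+K_1)$-free.

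By Proposition~\ref{prop:twins}, an optimal clustering has a cluster made of the $N-4$ universal vertices and a set $X\subseteq V(T)$. Let $S=X\cap V(F)$, $Y=X\setminus S$, $z=|X|-N$ and $d=2|Y|-e(X)\geq0$. By Lemma~\ref{lem:cliques}, the other clusters gain at most $n-|S|$, and this is attainable if $X$ contains none of the added pendant vertices. The total is at most
\[
\tbinom{N-4}2+(N-4)|X|-\tbinom{|X|}2+2e(X)+n-|S|=g-\Phi,
\]
where $g=\binom{N-4}2+\binom{N+1}2+n$ and $\Phi=\frac12z(z-1)+5|S|+2d$. Taking for $X$ a $k$-clique and its edges gives gain $g-5k$.

Conversely, suppose that $\Phi\leq5k$. Then $|S|=k-j$ with $j\geq0$, and $|Y|=z+j+\binom k2$. Every element of $Y$ that is not an edge of $F[S]$ contributes at least $1$ to $d$. Hence $d\geq|Y|-\binom{k-j}2\geq z+j+j(k-1)/2$, and
\[
\Phi\geq5k+j(k-4)+\tfrac12z(z+3)\geq5k+j(k-4)-1.
\]
As $k\geq6$, we get $j=0$. Then $d=0$ and $z\in\{0,1\}$, so the $k$ vertices of $S$ span at least $\binom k2$ edges.
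\end{proof}

\begin{lemma}\label{lem:k23k1}
\CE{} is NP-hard on $(K_2+3K_1)$-free graphs.
\end{lemma}

\begin{proof}
We first restate \Clique{} in terms of weighted items and implications. A set of items is \emph{closed} if it contains every item implied by one of its members. Each vertex of $F$ is an item of weight $L=|E(F)|+1$, and each edge is an item of weight $1$ that implies its two ends. A closed set of weight $\tau=kL+\binom k2$ exists if and only if $F$ has a $k$-clique. Let $W$ be the total weight. Add an item of weight $2W-\tau$, and an item of weight $W+\tau$ that implies it. A closed set of weight $2W$ must contain the first new item and not the second. So $F$ has a $k$-clique if and only if some closed set has half of the new total weight $4W$.

Next we build a digraph $D$ on $I_0\cup I_1\cup I_2$, with indices modulo $3$, in which every arc goes from some $I_{j+1}$ to $I_j$. An item of weight $w$ becomes a directed cycle of length $6w$. An implication becomes an arc between the two cycles, and we choose these arcs to be vertex-disjoint. Then each $I_j$ has $m=8W$ vertices. The underlying graph of $D$ has girth at least $6$, and each vertex has at most two neighbors in each $I_j$.

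In the graph $G$, each $I_j$ is independent, and vertices from different sets $I_j$ are adjacent unless an arc joins them. We add cliques $A_0,A_1,A_2$ of size $100m^2$ with no edges between them. A vertex $v\in I_j$ is adjacent to all of $A_0\cup A_1\cup A_2$, except for a set of $2m$ vertices of $A_j$. These sets are disjoint for different vertices $v$.

The non-neighbors of a vertex of $A_j$ are $A_{j+1}\cup A_{j+2}$ and at most one vertex of $I_j$, and they contain no independent triple. Together with the girth and degree bounds on $D$, this shows that every independent set of size four lies in a single $I_j$. As $K_2+3K_1$ is the union of two intersecting independent sets of size four, $G$ is $(K_2+3K_1)$-free.

Consider an optimal clustering. The $98m^2$ vertices of $A_j$ that are adjacent to all of $I_j$ are twins, and we call them its \emph{core}. At most $9m^2$ vertices lie outside the cores. So the three cores are in different clusters, as otherwise we could split one off, and comparing scores shows that all of $A_j$ lies with its core. A vertex of $I_j$ then lies with $A_{j+1}$ or $A_{j+2}$, because its score for $A_j$ is smaller by $4m>|V(D)|$. Call it \emph{selected} if it lies with $A_{j+1}$, and let $n_j$ be the number of selected vertices in $I_j$.

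The cluster of $A_{j+2}$ contains the unselected vertices of $I_j$ and the selected vertices of $I_{j+1}$. By~\eqref{eq:biclique}, the gain of any clustering of this form is
\[
3\tbinom{100m^2}{2}+300m^3+\tfrac32m-\tfrac12\sum_j(n_j+n_{j+1}-m)^2-2d,
\]
where $d$ counts the arcs from a selected vertex to an unselected one. The last two terms vanish exactly when $n_0=n_1=n_2=m/2$ and no arc leaves the selected set. This happens exactly when the selected vertices form the cycles of a closed set of weight $2W$.
\end{proof}

\section{Cluster Editing on graphs of bounded independence number}\label{sec:alpha}

We first prove the lower bound. It uses a variant of Proposition~\ref{prop:twins} for vertices that are only approximately twins.

\begin{lemma}\label{lem:rigid}
Let $X$ be a clique, and consider an optimal clustering. Suppose that there is a number $\lambda$ such that $|s(v,C\setminus X)-\lambda|<|X|/4$ for all $v\in X$ and all clusters $C$ that meet $X$. Then $X$ lies in one cluster.
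\end{lemma}

\begin{proof}
Let $C$ maximize $|C\cap X|$, and suppose that $r=|X\setminus C|>0$. Every vertex of $X$ is separated from at least $r$ others. Moving $X\setminus C$ to $C$ therefore earns at least $r|X|/2$ inside $X$, while each moved vertex loses less than $|X|/2$ outside $X$.
\end{proof}

\begin{theorem}\label{thm:lower}
An instance $(F,k)$ of \Clique{} can be transformed, in time $2^{O(k)}|V(F)|^{O(1)}$, into an equivalent instance of \CE{} whose vertex set is the union of three cliques.
\end{theorem}

\begin{proof}
Assume that $k\geq2$ and, after adding isolated vertices, that $V(F)=\{0,1\}^\ell$. A \emph{choice} is a sequence $y^1,\ldots,y^k$ of vertices of $F$. We will encode each bit of a choice by a clique that can join either of two clusters at the same gain. The graph $G$ consists of three cliques $A,B,Q$ and of the additional edges described below. It has three kinds of vertices.

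\emph{Clients.} For all $i<j$ in $[k]$ and all $(y,z)\in V(F)^2$, do the following. If $yz\in E(F)$, create a client with the \emph{request} $(i,y)$ and another with the request $(j,z)$. Otherwise, create a single client with both requests. All clients are vertices of $Q$. A choice \emph{serves} a client if one of its requests is of the form $(i,y^i)$. Among the clients created for $i<j$, a choice serves $2^{\ell+1}$ if $y^iy^j\in E(F)$, and one fewer otherwise. Thus $F$ has a $k$-clique if and only if some choice serves at least $T=\binom k22^{\ell+1}$ clients. Let $q$ be the number of clients, and put $\beta=2q^2$.

\emph{Digits.} For $i\in[k]$ and $d\in[\ell]$, the digit $X_{i,d}$ is a clique of size $10^d\beta$, with one half in $A$ and the other half in $B$. Note that a vertex of a digit has score $0$ for every other digit. A client with the request $(i,y)$ is adjacent to all of $X_{i,d}$ whenever $y_d=1$. Let $\Lambda$ be four times the total number of clients and digit vertices.

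\emph{Anchors.} For $j\in[2k]$, the anchor $P_j$ is a clique with $10^j\Lambda$ vertices in each of $A$, $B$ and $Q$. So far, every vertex outside $P_j$ has score $-10^j\Lambda$ for $P_j$. By adding edges to $P_j$, we can raise this score to any even value in $[-\Lambda,\Lambda]$. We do so for all clients and digit vertices $v$, in such a way that
\begin{align*}
s(v,P_i)=s(v,P_{k+i})&=\Lambda &&\text{if $v\in X_{i,d}$,}\\
s(v,P_i)&=\beta-\textstyle\sum_{d:\,y_d=1}|X_{i,d}| &&\text{if $v$ is a client with the request $(i,y)$,}
\end{align*}
and $s(v,P_j)=-\Lambda$ in all other cases. The graph has $2^{O(k+\ell)}$ vertices.

\begin{claim}\label{cl:form}
In an optimal clustering, the anchors lie in $2k$ different clusters, and each digit $X_{i,d}$ lies entirely in the cluster of $P_i$ or entirely in the cluster of $P_{k+i}$.
\end{claim}

\begin{proof}
We show for $j=2k,\ldots,1$ that $P_j$ lies in one cluster, which meets no other anchor. At most $10^j\Lambda/3$ vertices are outside $P_j\cup\cdots\cup P_{2k}$, and by induction the clusters that meet $P_j$ avoid the larger anchors. So Lemma~\ref{lem:rigid} applies to $P_j$ with $\lambda=0$. A vertex of a smaller anchor has score at most $-10^j\Lambda+10^j\Lambda/3<0$ for the cluster of $P_j$, and does not belong to it.

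A vertex of $X_{i,d}$ has score at least $3\Lambda/4$ for the clusters of $P_i$ and $P_{k+i}$, and at most $\Lambda/4$ for any other, so it lies in one of these two. We finally show for $d=\ell,\ldots,1$ that $X_{i,d}$ is not split. In either cluster, the anchor contributes $\Lambda$ to the score of $v\in X_{i,d}$. The larger digits are not split, so they contribute $0$. The clients and the digits $X_{i,d'}$ with $d'<d$ have fewer than $|X_{i,d}|/4$ vertices in total. Lemma~\ref{lem:rigid} thus applies with $\lambda=\Lambda$.
\end{proof}

A clustering of this form encodes a choice, where $y^i_d=1$ if and only if $X_{i,d}$ lies with $P_i$. Every choice can be encoded. Whatever the choice, the pairs that involve no client contribute
\[
g=\sum_js(P_j)+\sum_{i,d}\big(s(X_{i,d})+\Lambda|X_{i,d}|\big)
\]
to the gain. The score of a client with the request $(i,y)$ for the non-clients in the cluster of $P_i$ is
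\[
\beta-\sum_{d:\,y_d\neq y^i_d}|X_{i,d}|,
\]
which is $\beta$ if $y=y^i$ and negative otherwise. Its score for the non-clients in the cluster of an anchor that it does not request is also negative. So the best contribution of a client with the non-clients is $\beta$ if it is served, and is otherwise $0$, attained as a singleton. The pairs of clients contribute between $0$ and $\binom q2<\beta$ in total. Hence some clustering gains at least $g+\beta T$ if and only if some choice serves at least $T$ clients.
\end{proof}

Since \Clique{} is W[1]-complete~\cite{DF95}, a polynomial-time algorithm for \CE{} on $4K_1$-free graphs would imply FPT $=$ W[1]. Moreover, the reduction is polynomial when $k=O(\log|V(F)|)$. An $n^{o(\log n)}$ time algorithm would therefore also find cliques of logarithmic size in time $n^{o(\log n)}$.

\subsection*{An $n^{O(\log n)}$ time algorithm}

The following lemma is the only place where we use the independence number.

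\begin{lemma}\label{lem:ties}
Let $G$ have independence number at most $\alpha$, and put $K=2\cdot6^\alpha$. Every optimal labeling of $G$ satisfies $|B_i(t)|\leq Kt$ for all labels $i$ and all $t\geq1$, and has at most $K(\lceil\log n\rceil+1)$ clusters.
\end{lemma}

\begin{proof}
Every non-empty set $Y$ has a subset $X$ with $|X|\geq6^{1-\alpha}|Y|$ and $\nonedges(X)\leq|X|^2/12$. To find it, start with $X=Y$. While some vertex of $X$ has more than $|X|/6$ non-neighbors in $X$, replace $X$ by these non-neighbors. Each replacement lowers the independence number, so there are at most $\alpha-1$ of them.

Now suppose that every vertex of $Y$ has a move of slack at most $t$, and that these moves have a common origin or a common destination. Applying Lemma~\ref{lem:move} to $X$ gives
\[
t|X|\ \geq\ s(X)+\sum_js(X_j)\ \geq\ \tbinom{|X|}2-3\nonedges(X)\ \geq\ \tfrac14|X|^2-\tfrac12|X|.
\]
Hence $|X|\leq4t+2\leq6t$, and $|Y|\leq6^\alpha t$.

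This applies to $Y=B_i(t)\cap C_i$ and to $Y=B_i(t)\setminus C_i$, which proves the first statement. It also applies to the union of the clusters of size at most $t$, with a new cluster as destination. So at most $K$ clusters have their size in $(t/2,t]$, which proves the second.
\end{proof}

Our guesses are drawn from the following standard low-rank approximation (compare~\cite{FK99}).

\begin{lemma}\label{lem:net}
For every $\delta>0$, there is a polynomial-time algorithm that, given $G$ and $U\subseteq V$, lists $O_\delta(1)$ vectors in $\mathbb{Q}^U$ with the following property. For every $X\subseteq U$, some listed vector $y$ satisfies $|y(v)-s(v,X)|\leq\delta|U|$ for all but at most $\delta|U|$ vertices $v\in U$.
\end{lemma}

\begin{proof}
Let $m=|U|$, $\eta=\delta^{3/2}/3$, and $M=(s(u,v))_{u,v\in U}$. The squares of the eigenvalues of $M$ add up to at most $m^2$. So the eigenvectors whose eigenvalues exceed $\eta m$ in absolute value span a space of dimension at most $\eta^{-2}$. The ball of radius $\sqrt m$ in this space has an $\eta\sqrt m$-net of size $O_\delta(1)$, and we list $Mz$ for each $z$ in the net. If $z$ is closest to the projection of the indicator vector $\mathbf 1_X$, then $\|M\mathbf 1_X-Mz\|_2\leq2\eta m^{3/2}$. Computing the spectral decomposition to polynomial precision keeps this error below $3\eta m^{3/2}=(\delta m)^{3/2}$. Hence at most $\delta m$ coordinates are off by more than $\delta m$.
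\end{proof}

We now recover the labeling. We keep an estimate of each score function $h_i$, with its own error bound. Lemma~\ref{lem:net} improves the estimates on \emph{most} undecided vertices. This tells us $C_i$ up to few vertices, which in turn improves the estimate of $h_i$ on \emph{all} vertices. The mistakes may concentrate in a few clusters, so we only make progress on half of the clusters under consideration, and we choose these with some care.

\begin{lemma}\label{lem:recover}
Fix $K\geq1$. Given $G$ and $p\leq n$, one can compute in time $n^{O(p)}$ a list that contains every optimal labeling $x:V\to[p]$ such that $|B_i(t)|\leq Kt$ for all $i\in[p]$ and $t\geq1$.
\end{lemma}

\begin{proof}
Fix such a labeling $x$. Let $\eps\leq1/(64K)$ be a constant power of two, and put $R=16K/\eps^2$ and $A=R^{\log(1/\eps)}$. For each label $i$, the algorithm keeps a power of two $t_i\geq1$, called its \emph{level}, and a function $f_i$ on $V$. On the branch of correct guesses, we maintain that
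\[
|f_i(v)-h_i(v)|\leq t_i\qquad\text{for all $i\in[p]$ and $v\in V$.}
\]
Initially $f_i=0$ and $t_i=2^{\lceil\log n\rceil}$. The \emph{list} of a vertex $v$ is
\[
L(v)=\{i:\ f_i(v)+t_i\geq f_j(v)-t_j\text{ for all }j\}.
\]
It contains $x(v)$, and every $i\in L(v)$ is $(2t_i+2t_{x(v)})$-close for $v$. Call $v$ \emph{undecided} if $|L(v)|\geq2$. In that case,
\begin{equation}\label{eq:undecided}
v\in B_i\big(4\max\nolimits_{j\in L(v)}t_j\big)\qquad\text{for every }i\in L(v).
\end{equation}

At each step, choose a level $t$ that maximizes $mR^{\log t}$, where $m$ is the number of labels of level $t$. For every integer $d$, at most $mR^{-d}$ labels then have level $2^dt$. Call a label $i$ \emph{high} if $t_i>t$, \emph{active} if $\eps t<t_i\leq t$, and \emph{low} otherwise. At most $Am$ labels are active. Call an undecided vertex \emph{dropped} if its list contains a high label. By~\eqref{eq:undecided}, applied to a label of largest level in the list, the number of dropped vertices is at most
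\begin{equation}\label{eq:dropped}
\sum_{i\text{ high}}4Kt_i\ \leq\ 4Kmt\sum_{d\geq1}(2/R)^d\ \leq\ \eps^2mt.
\end{equation}
Let $U_i$ be the set of undecided vertices that are not dropped and have $i$ in their list. Again by~\eqref{eq:undecided}, we have $|U_i|\leq4Kt$.

If $t<1/\eps$, only $O(p)$ vertices are undecided. We guess their labels, among $p^{O(p)}$ possibilities, and output the resulting labeling. Assume from now on that $t\geq1/\eps$.

Let $S_i$ be the set of vertices with list $\{i\}$. For each active $i$, apply Lemma~\ref{lem:net} to $U_i$ with $\delta=\eps/(4KA)$, and guess a vector $y_i$ for the set $C_i\cap U_i$. Its error is at most $\eps t$, except on at most $\eps t/A$ vertices, which we call \emph{exceptional}. For $v\in U_i$, put $g_i(v)=s(v,S_i)+y_i(v)$ if $i$ is active, and $g_i(v)=f_i(v)$ if $i$ is low. Give each undecided vertex $v$ that is not dropped a tentative label $i\in L(v)$ that maximizes $g_i(v)$. Let $\widetilde C_i$ consist of $S_i$ and the vertices with tentative label $i$.

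\begin{claim}
At least half of the $m$ labels of level $t$ satisfy $|\widetilde C_i\bigtriangleup C_i|\leq t/2$.
\end{claim}

\begin{proof}
Call an active label $i$ \emph{spoiled} if $C_i$ contains more than $\eps t$ dropped vertices. By~\eqref{eq:dropped}, at most $\eps m$ labels are spoiled. Call a vertex \emph{bad} if it is dropped, is exceptional, or belongs to $U_i$ for a spoiled $i$. There are at most $(\eps^2+\eps+4K\eps)mt\leq6K\eps mt$ bad vertices.

Let $v$ be undecided and not bad. The set $C_i$ is the disjoint union of $S_i$, of $C_i\cap U_i$, and of its dropped vertices. Hence $|g_i(v)-h_i(v)|\leq2\eps t$ for all $i\in L(v)$, and the tentative label of $v$ is $4\eps t$-close. So $v\in\widetilde C_i\bigtriangleup C_i$ implies $v\in B_i(4\eps t)$. A bad vertex belongs to at most two of the symmetric differences. It follows that
\[
\sum_{i:\,t_i=t}|\widetilde C_i\bigtriangleup C_i|\ \leq\ 12K\eps mt+4K\eps mt\ \leq\ mt/4,
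\]
which implies the claim.
\end{proof}

We guess $\lceil m/2\rceil$ such labels. For each of them, we set $f_i(v)=s(v,\widetilde C_i)$ for all $v\in V$, and $t_i=t/2$. This preserves the invariant and ends the step.

A step has $2^{O(m)}$ branches and halves at least $m/2$ levels. Along any branch, correct or not, at most $p\lceil\log n\rceil$ halvings take place. The search tree thus has $2^{O(p\log n)}p^{O(p)}=n^{O(p)}$ nodes, and each takes polynomial time.
\end{proof}

Lemma~\ref{lem:ties} allows us to apply Lemma~\ref{lem:recover} with $p=O(\log n)$. Keeping the best labelings in the list gives the following.

\begin{theorem}\label{thm:quasi}
For every fixed $\alpha$, all optimal clusterings of a graph of independence number at most $\alpha$ can be listed in time $n^{O(\log n)}$.
\end{theorem}

\section{Cluster Editing on co-diamond-free graphs}\label{sec:codiamond}

Throughout this section, $G$ is co-diamond-free. Let us outline the algorithm. We first show that a constant number of labels suffices, which is what makes polynomial time possible. We then estimate the scores as before, down to a constant error. This time many vertices may remain undecided, but they lie in a constant number of independent sets. The last structural step shows that the relevant non-edges between these sets form paths and cycles, so that dynamic programming can finish the job.

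We call a maximal independent set a \emph{block}. We constantly use the following fact:
\begin{center}
\emph{a vertex outside a block has at most one non-neighbor in that block.}
\end{center}
Indeed, it has a neighbor in the block, and two non-neighbors would complete a co-diamond. It follows that two blocks share at most one vertex. Every non-edge lies in a unique block, which contains all the common non-neighbors of its ends. In particular, there are at most $n^2$ blocks, and they can be listed in polynomial time. A cluster is \emph{proper} if it has at least two vertices.

\begin{lemma}\label{lem:cover}
Let $t\geq1$, and let $Y\subseteq V$ be such that $2s(X)\leq t|X|$ for all $X\subseteq Y$. Then $Y$ is covered by at most two blocks and at most $22t$ other vertices.
\end{lemma}

\begin{proof}
If the vertices of $X\subseteq Y$ have on average at most $d$ non-neighbors in $X$, then $2s(X)\geq|X|(|X|-1-2d)$, and so
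\begin{equation}\label{eq:avg}
|X|\leq2d+t+1.
\end{equation}
Let $Y_1$, $Y_2$ and $Y_3$ be largest independent subsets of $Y$, of $Y\setminus Y_1$ and of $Z=Y\setminus(Y_1\cup Y_2)$, respectively. It suffices to bound $|Z|$, so assume that $a=|Y_3|\geq1$. For $i<j$, a vertex of $Y_j$ is outside any block that contains $Y_i$, and has at most one non-neighbor in $Y_i$. Taking $a$ vertices from each $Y_i$, we can apply~\eqref{eq:avg} with $d=a+1$ and get $a\leq t+3$.

Let $v\in Z$, and let $X$ be the set of its non-neighbors in $Z$. Each $u\in X$ has at most $a$ non-neighbors in $X$, as these lie in the block of $uv$. Thus $|X|\leq3t+7$ by~\eqref{eq:avg}. Applying~\eqref{eq:avg} to $Z$ now gives $|Z|\leq7t+15\leq22t$.
\end{proof}

\begin{lemma}\label{lem:twoblocks}
Let $I,I'$ be distinct blocks and $W\subseteq V$. Put $Z=W\setminus(I\cup I')$, and let $m$ be the smaller of $|(W\cap I)\setminus I'|$ and $|(W\cap I')\setminus I|$.
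\begin{enumerate}
\item The graph $G[W\setminus Z]$ has an optimal clustering with at most three proper clusters.
\item If $Z\neq\emptyset$ and $W$ is a union of clusters of size at most $c$ from an optimal clustering of $G$, then $m\leq c+|Z|+5$.
\end{enumerate}
\end{lemma}

\begin{proof}
The graph $G[W\setminus Z]$ is a complete bipartite graph minus a matching, possibly with an isolated vertex from $I\cap I'$. By Lemma~\ref{lem:cliques}, a maximum matching is an optimal clustering, and it gains at most $m$. This settles both statements when $m\leq3$, so let $m\geq4$.

If $m$ is even, choose $a_1,\ldots,a_m$ on one side and $b_1,\ldots,b_m$ on the other, so that $a_ib_j$ is an edge whenever $i\neq j$. Form one cluster from the $a_i$ with $i\leq m/2$ and the $b_j$ with $j>m/2$, and a second one from the other chosen vertices. By~\eqref{eq:biclique}, they gain $m$ in total. If $m$ is odd, first make one edge into a cluster, and then do the same with $m-1$. This proves the first statement, with a cluster $D$ of size at least $m-1$.

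For the second statement, add $Z$ to $D$. Each vertex of $Z$ has at most two non-neighbors in $D$, so we obtain a clustering of $W$ that gains at least $m+|Z|(m-5)-|Z|^2$. The given clusters gain at most $m+c|Z|$, since deleting the vertices of $Z$ from them loses at most $c$ each. Optimality yields $m-5-|Z|\leq c$.
\end{proof}

We can now bound the number of proper clusters. When $\overline G$ is triangle-free, such a bound also follows from the density theorems for multipartite graphs in~\cite{Pfe12}.

\begin{lemma}\label{lem:few}
There is an absolute constant $p$ such that $G$ has an optimal clustering with at most $p$ proper clusters.
\end{lemma}

\begin{proof}
Choose an optimal clustering with the fewest proper clusters and, subject to this, with the most singletons. It has three properties.
\begin{enumerate}
\item[(a)] More than half of the pairs between two proper clusters are non-edges, as otherwise we could merge them.
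\item[(b)] A block contains at most half of a proper cluster $C$, since $s(v,C)\geq1$ for all $v\in C$.
\item[(c)] No two blocks cover four proper clusters, by Lemma~\ref{lem:twoblocks}.
\end{enumerate}

\begin{claim}\label{cl:dyadic}
For every integer $c\geq2$, at most $400$ proper clusters have their size in $(c/2,c]$.
\end{claim}

\begin{proof}
Otherwise, their union $W$ has more than $200c$ vertices. Turning a set $X\subseteq W$ into a new cluster earns $s(X)$ and loses at most $c|X|$, so $s(X)\leq c|X|$. By Lemma~\ref{lem:cover}, two blocks cover $W$ except for a set $Z$ of at most $44c$ vertices. By (b), these blocks are distinct, and the number $m$ of Lemma~\ref{lem:twoblocks} is at least $|W|/2-44c>56c$. But $Z\neq\emptyset$ by (c), so that lemma gives $m\leq45c+5$.
\end{proof}

Put $\eta=10^{-3}$, and suppose that the number of proper clusters exceeds a sufficiently large constant. By Claim~\ref{cl:dyadic}, there are distinct proper clusters $P_1,\ldots,P_5,D_1,D_2,D_3$ with $|P_{k+1}|\leq\eta|P_k|$ for $k\in[4]$ and $|D_i|\leq\eta|P_5|$ for $i\in[3]$. A vertex from a cluster that comes after $P_k$ in this sequence has score at most $\eta|P_k|$ for $P_k$. Therefore,
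\begin{equation}\label{eq:half}
\text{such a vertex has at least $0.499|P_k|$ non-neighbors in $P_k$.}
\end{equation}

\begin{claim}\label{cl:heavy}
Some block $I$ contains at least $|P_3|/100$ vertices of $P_3$.
\end{claim}

\begin{proof}
In this proof, adjacency refers to $\overline G$. Consider two clusters $D_i,D_j$. Let $u\in D_i$ have the most neighbors in $D_j$, and let $X'$ be the set of these neighbors. Let $X$ be the set of vertices of $D_i$ with a neighbor in $X'$. Write $|X|=\gamma|D_i|$ and $|X'|=\gamma'|D_j|$. By (a), we have $\gamma'>1/2$ and $\gamma\gamma'+(1-\gamma)(1-\gamma')>1/2$, so $\gamma>1/2$ as well. Every vertex of $X$ is joined to every vertex of $X'$ by a walk of length three through $u$.

Do this for the three pairs of clusters. The two sets obtained in each $D_i$ intersect, so there is a closed walk of length nine in $D_1\cup D_2\cup D_3$. Each of its edges lies in a block. A vertex outside these blocks is not adjacent to two consecutive positions of the walk, so it is adjacent to at most four positions. If each of the blocks had fewer than $|P_3|/100$ vertices in $P_3$, the number of adjacencies between the nine positions and $P_3$ would be at most $(4+5\cdot0.09)|P_3|=4.45|P_3|$. By~\eqref{eq:half}, it is at least $4.49|P_3|$.
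\end{proof}

Let $k\in\{1,2\}$. Each vertex of $P_k\setminus I$ has at most one non-neighbor in $I$, and $|P_3\cap I|\geq1/\eta$. So some vertex of $P_3\cap I$ has at most $\eta|P_k|$ non-neighbors in $P_k\setminus I$, and~\eqref{eq:half} gives $|P_k\setminus I|\leq0.51|P_k|$. On the other hand, \eqref{eq:half} shows that every vertex outside $I$ from a later cluster has at least $0.49|P_k|$ non-neighbors in $P_k\setminus I$.

Take $z\in P_3\setminus I$, which exists by (b), and a non-neighbor $z'\in P_2\setminus I$ of $z$. They have at least $0.47|P_1|$ common non-neighbors in $P_1\setminus I$, all of which lie in the block $I'$ of $zz'$. Every vertex of $(P_2\cup\cdots\cup P_5)\setminus I$ then has at least $0.45|P_1|\geq2$ non-neighbors in $I'$, and so belongs to $I'$. This contradicts (c).
\end{proof}

From now on, $p\geq4$ is a constant as in Lemma~\ref{lem:few}, and labelings take values in $\{0,1,\ldots,p\}$. In an optimal labeling, the vertices labeled $0$ form an independent set.

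\begin{lemma}\label{lem:scores}
There are a constant $t_0$ and a polynomial-time algorithm that lists tables $(f_i(v))$ with the following property. For every optimal labeling, some listed table satisfies $|f_i(v)-h_i(v)|\leq t_0$ for all labels $i$ and vertices $v$.
\end{lemma}

\begin{proof}
Fix an optimal labeling. Let $t\geq1$, $i\geq1$ and $j\neq i$, and let $Y$ be the set of vertices of $C_i$ for which $j$ is $t$-close. Moving $X\subseteq Y$ to $C_j$, or to a new cluster if $j=0$, shows by Lemma~\ref{lem:move} that $2s(X)\leq t|X|$. So Lemma~\ref{lem:cover} applies to $Y$. With $K=22(p+1)^2$, we deduce that for all $t\geq1$,
\begin{equation}\label{eq:covered}
\text{$B(t)$ is covered by at most $K$ blocks and at most $Kt$ other vertices.}
\end{equation}

Put $\eps=1/(14K)$, and let $t_0$ be a sufficiently large constant. We always keep $f_0=0$. The zero table has error at most $n$. It suffices to turn a table of error at most $t$, where $t>t_0$, into a table of error at most $t/2$ with $O(1)$ branches, since there are then $2^{O(\log n)}$ branches in total.

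Let $L(v)=\{i:f_i(v)\geq\max_jf_j(v)-2t\}$, which contains $x(v)$. Let $S_i$ be the set of vertices with list $\{i\}$, and $U$ the set of vertices with larger lists. Then $U\subseteq B(4t)$. Start with $Z=U$. While some block contains more than $\eps t$ vertices of $Z$, \emph{choose} it and remove these vertices from $Z$. A chosen block that is not one of the blocks covering $B(4t)$ in~\eqref{eq:covered} has at most $K$ vertices in them, so it removes at least $\eps t-K\geq\eps t/2$ of the $4Kt$ other vertices. Hence the number $q$ of chosen blocks is at most $K+8K/\eps$. At the end, \eqref{eq:covered} gives
\[
|Z|\leq5Kt\qquad\text{and}\qquad|Z\cap B(4\eps t)|\leq5K\eps t.
\]

The \emph{type} $\tau(v)$ of a vertex $v\in V$ is the set of chosen blocks that contain it. If $J$ is a subset of a block $I$, then $s(v,J)$ is within $2$ of $-|J|$ when $v\in I$, and within $2$ of $|J|$ otherwise. So there are numbers $w_{i,\tau}$ such that, for all $i\geq1$ and $v\in V$,
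\[
\big|h_i(v)-s(v,S_i)-s(v,C_i\cap Z)-w_{i,\tau(v)}\big|\leq2q\leq\eps t/2.
\]
In particular, $w_{i,\tau(v)}$ is within $7Kt$ of the known value $f_i(v)-s(v,S_i)$. As there are $O(1)$ labels and types, we can guess estimates $\widetilde w_{i,\tau}$ of error at most $\eps t/2$ with $O(1)$ branches. Using Lemma~\ref{lem:net} on $Z$ with $\delta=\eps/(5Kp)$, we also guess a vector $y_i$ for each set $C_i\cap Z$.

For all but $\eps t$ vertices $v\in Z$, all the estimates $s(v,S_i)+y_i(v)+\widetilde w_{i,\tau(v)}$ are now within $2\eps t$ of $h_i(v)$. Give each $v\in Z$ a label with the largest estimate, using the estimate $0$ for label $0$. Let $Z_i$ be the set of vertices that receive label $i$. Apart from the $\eps t$ exceptions, a vertex with a wrong label lies in $Z\cap B(4\eps t)$. Thus $|Z_i\bigtriangleup(C_i\cap Z)|\leq(1+5K)\eps t$. The new table $s(v,S_i)+s(v,Z_i)+\widetilde w_{i,\tau(v)}$ has error at most $(2+5K)\eps t\leq t/2$ on all of $V$.
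\end{proof}

It remains to control how the undecided vertices interact. Given a labeling, a \emph{$(t,M)$-star} consists of four distinct blocks $I_1,\ldots,I_4$ and four sets $L_1,\ldots,L_4$ of at least two labels each, such that:
\begin{itemize}
\item $L_1$ meets each of $L_2$, $L_3$ and $L_4$;
\item for all $j\in[4]$ and $i\in L_j$, the block $I_j$ has at least $M$ vertices labeled $i$ for which all labels of $L_j$ are $t$-close. We call these vertices \emph{witnesses}.
\end{itemize}
To exclude stars we use two classical results. An $n$-vertex graph with $o(n^3)$ triangles can be made triangle-free by deleting $o(n^2)$ edges~\cite{RS78}. An $n$-vertex triangle-free graph can be made bipartite by deleting at most $n^2/18+O(n)$ edges~\cite{EFPS88}.

\begin{lemma}\label{lem:star}
For every $t$ there is an $M$ such that no optimal labeling of a co-diamond-free graph has a $(t,M)$-star.
\end{lemma}

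\begin{proof}
Suppose that there is a sequence of counterexamples with $M\to\infty$. Asymptotic notation refers to this sequence. We pass to subsequences freely, so that the sets $L_j$ are fixed and all limits below exist. The plan is to show that a star forces four clusters of comparable sizes, and that these can be replaced by a better clustering.

\begin{claim}\label{cl:pair}
If two of the sets $L_j$ contain the same two labels, then no third set contains either of these labels. Consequently, $|L_1\cup\cdots\cup L_4|\geq4$.
\end{claim}

\begin{proof}
The vertices labeled $0$ lie in one block, so $0$ belongs to at most one $L_j$. Suppose that two of the sets contain $i$ and $k$, which are thus non-zero, and that a third contains $i$ and some $l\neq i$. Let $T=\lfloor M/3\rfloor$. Move $2T$ witnesses of each of the first two blocks from $C_i$ to $C_k$. Move $T$ witnesses of the third block from $C_i$ to $C_l$, or to a new cluster if $l=0$. We choose witnesses that lie in only one of the four blocks. The set $X$ of moved vertices has
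\[
s(X)\geq(4+2+2)T^2-\tfrac12(4+4+1)T^2-O(T)=\tfrac72T^2-O(T).
\]
In Lemma~\ref{lem:move}, the sum $\sum_js(X_j)$ equals $s(X)$ if $l=k$, and is at least $-T^2/2-O(T)$ otherwise. The slacks add up to at most $5tT$. So the gain increases by at least $3T^2-O(T)$, a contradiction.

If the four sets used at most three labels, two of them would share two labels, and every other set would contain one of these.
\end{proof}

Number the non-zero labels so that $|C_1|\geq\cdots\geq|C_p|$. Put $N=|C_1|\geq M$, $W=C_1\cup\cdots\cup C_p$, and $c_i=\lim|C_i|/N$. For a block $I$, chosen in each graph of the sequence, put $a_i(I)=\lim|I\cap C_i|/N$. We set $c_0=a_0(I)=0$, and define
\[
\theta(I)=\max_{0\leq i\leq p}\big(c_i-2a_i(I)\big)\in[0,1].
\]
There are at most $pN$ non-edges between $I$ and $W\setminus I$. So all but $\sqrt M=o(N)$ vertices $v\in I$ have at most $pN/\sqrt M=o(N)$ non-neighbors in $W\setminus I$. These \emph{typical} vertices satisfy $h_i(v)=(c_i-2a_i(I))N+o(N)$ for every label $i$.

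If $a_i(I)>0$, then $C_i$ contains a typical vertex, and so $c_i-2a_i(I)=\theta(I)$. Therefore,
\begin{equation}\label{eq:water}
a_i(I)=\tfrac12\max\{0,\,c_i-\theta(I)\}\qquad\text{for all }i.
\end{equation}
In the same way, a typical witness labeled $i$ shows that
\begin{equation}\label{eq:list}
c_i\geq\theta(I_j)\qquad\text{for all }j\in[4]\text{ and }i\in L_j.
\end{equation}
Call $I$ \emph{big} if $\theta(I)<1$. By~\eqref{eq:water}, this is equivalent to $|I\cap W|=\Omega(N)$.

\begin{claim}\label{cl:three}
We have $c_1=c_2=c_3=1$, and at most two blocks are big.
\end{claim}

\begin{proof}
Suppose that three big blocks satisfy $\theta\leq c_2$. By~\eqref{eq:water}, each has $\Omega(N)$ typical vertices in $C_1$, and these can move to $C_2$ with slack $o(N)$. Move $T=\Omega(N)$ of them from each block. By Lemma~\ref{lem:move}, the gain increases by $3T^2-o(N^2)$, a contradiction. So at most two big blocks satisfy $\theta\leq c_2$.

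By~\eqref{eq:list}, all four blocks $I_j$ satisfy $\theta(I_j)\leq c_2$. Hence two of them have $\theta=1$, and their sets $L_j$ only contain labels $i$ with $c_i=1$. Thus $c_2=1$, and at most two blocks are big. If $c_3<1$, both of these sets equal $\{1,2\}$. As $L_1$ meets all the other sets, a third set meets $\{1,2\}$, contrary to Claim~\ref{cl:pair}.
\end{proof}

Let $I,I'$ be the two blocks with the most vertices in $W$. By Claim~\ref{cl:three}, every other block has $o(N)$ vertices in $W$. Put $a=a_1(I)$ and $b=a_1(I')$, say with $a\geq b$, and let $\sigma=a+b$. By~\eqref{eq:water}, we have $a\leq1/2$, and the two blocks have the same shares $a,b$ in $C_2$ and $C_3$, and at most these shares in $C_4$. By Claim~\ref{cl:pair}, some $L_j$ contains a label outside $\{1,2,3\}$. So~\eqref{eq:list} gives
\begin{equation}\label{eq:c4}
c_4\geq\theta(I_j)\geq1-2a.
\end{equation}

Let $S=C_1\cup\cdots\cup C_4$ and $Z=S\setminus(I\cup I')$. Each edge of $\overline G[Z]$ is in $o(N)$ triangles of that graph, as they all lie in its block. So $\overline G[Z]$ has $o(N^3)$ triangles. Consider the triples with one vertex in each of $C_1\cap Z$, $C_2\cap Z$ and $C_3\cap Z$. All but $o(N^3)$ of them span at most two non-edges of $G$. Hence some two of the clusters $C_1,C_2,C_3$ are joined by at most $(\frac23(1-\sigma)^2+a^2+b^2+o(1))N^2$ non-edges. Merging them does not increase the gain, and $a^2+b^2\leq\sigma/2$, so
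\[
\tfrac23(1-\sigma)^2\geq\tfrac12(1-\sigma).
\]
This leaves two cases.

\begin{itemize}
\item Suppose that $\sigma=1$. Then $\theta(I)=\theta(I')=0$. By~\eqref{eq:water}, the two blocks cover all but $o(N)$ vertices of $W$, and each contains at least $(3/2-o(1))N$ of them. They do not cover $W$, since some $I_j$ differs from both and has at least $M$ vertices in $W$. This contradicts the second part of Lemma~\ref{lem:twoblocks}, with $c=N$.

\item Suppose that $\sigma\leq1/4$. Then $c_4\in[1/2,1]$ by~\eqref{eq:c4}. Put $w=3+c_4$, so that $|Z|\leq(w-3\sigma+o(1))N$. By the two results quoted above, we can split $Z$ into two parts that contain at most $|Z|^2/18+o(N^2)$ non-edges in total. Distribute each of $I\cap S$ and $I'\cap S$ evenly between the parts. This adds at most $(4a^2+4b^2+o(1))N^2$ non-edges. Since $2s(C)=|C|^2-|C|-4\nonedges(C)$, twice the gain of these two clusters is at least
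\[
\Big(\tfrac12w^2-\tfrac29(w-3\sigma)^2-16\sigma^2-o(1)\Big)N^2=\Big(\tfrac5{18}w^2+\sigma\big(\tfrac43w-18\sigma\big)-o(1)\Big)N^2.
\]
Here $\frac43w\geq\frac{14}3>18\sigma$. Twice the gain of $C_1,\ldots,C_4$ is at most $(3+c_4^2+o(1))N^2$. But
\[
\tfrac5{18}(3+c_4)^2-3-c_4^2=\tfrac1{18}\big(-9+30c_4-13c_4^2\big)
\]
is concave in $c_4$, and positive at $1/2$ and at $1$. So the two new clusters gain more than the four old ones, a contradiction.\qedhere
\end{itemize}
\end{proof}

\begin{theorem}\label{thm:codiamond}
\CE{} can be solved in polynomial time on co-diamond-free graphs.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:few}, there is an optimal labeling $x:V\to\{0,\ldots,p\}$. Guess a table for it from Lemma~\ref{lem:scores}, and let $L(v)=\{i:f_i(v)\geq\max_jf_j(v)-2t_0\}$. This list contains $x(v)$, and all its labels are $4t_0$-close for $v$. At any time, a vertex is \emph{fixed} if its list has one label, and \emph{free} otherwise.

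By~\eqref{eq:covered}, the free vertices are covered by $O(1)$ blocks and $O(1)$ other vertices. Guess these blocks. Guess the labels of the other vertices, and of the $O(1)$ vertices that lie in two of the blocks, and fix them. Each free vertex now lies in exactly one guessed block, which we call its block. Partition the free vertices into $O(1)$ \emph{groups} according to their block and their list.

Let $M$ be given by Lemma~\ref{lem:star} for $t=4t_0$. For each group, and each label $i$ in its list, guess whether fewer than $M$ vertices of the group have label $i$. If so, guess these vertices, fix them, and delete $i$ from the list of the rest of the group. In total, only $O(1)$ vertices are guessed. Afterwards, every group that is still free has at least $M$ vertices with each label of its list.

Let $\Gamma$ be the graph on the free vertices in which $u$ and $v$ are joined if they are non-adjacent in $G$, have different blocks, and have intersecting lists. A vertex has at most one $\Gamma$-neighbor in each other block. If it had three $\Gamma$-neighbors, its group and theirs would form a $(4t_0,M)$-star. So $\Gamma$ has maximum degree at most two when the guesses are correct, and we abandon the branch otherwise.

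It remains to find the best labeling that respects the lists. Let $S_i$ be the set of fixed vertices with label $i$, and let $n_{j,i}$ be the number of free vertices of the $j$-th block that receive label $i$. The gain of such a labeling $x'$ is
\[
\sum_{i=1}^p\bigg(s(S_i)+\binom{\sum_jn_{j,i}}2-2\sum_j\binom{n_{j,i}}2\bigg)+\sum_{\substack{v\text{ free}\\x'(v)\neq0}}s(v,S_{x'(v)})-2d,
\]
where $d$ counts the edges of $\Gamma$ whose ends receive the same non-zero label. The first sum depends only on the $O(1)$ counters $n_{j,i}$. For each value of the counters, we maximize the remaining terms by dynamic programming along the paths and cycles of $\Gamma$, one component after another. A state consists of the current counters and of the labels of the first and the latest vertex of the current component. There are $n^{O(1)}$ states.

Every branch that is not abandoned produces a clustering of $G$, and the correct branch produces one that gains as much as $x$. We return the best.
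\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $H$ is an induced subgraph of the co-diamond, Theorem~\ref{thm:codiamond} applies. If $H$ is an induced subgraph of the paw, we solve each connected component separately. A connected paw-free graph is triangle-free or complete multipartite~\cite{Ola88}. The first case is a matching problem by Lemma~\ref{lem:cliques}, and in the second the graph is co-diamond-free.

If $H=rK_1$ with $r\geq4$, the $H$-free graphs are those of independence number at most $r-1$. They include all graphs covered by three cliques, so Theorems~\ref{thm:lower} and~\ref{thm:quasi} give the second statement.

Every other $H$ contains one of the nine graphs of Lemma~\ref{lem:nine}. The problem is in NP, and it is NP-hard by~\cite{LLL25} or by one of Lemmas~\ref{lem:line}--\ref{lem:k23k1}.
\end{proof}

\vspace{2mm}
\noindent\textbf{Open problems.}
Theorem~\ref{thm:main} concerns one forbidden graph, and we do not have a classification for finite families. Such a classification will have to allow for intermediate cases, and it would be interesting to know whether they can arise for reasons other than a bounded independence number.

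The exponent in Theorem~\ref{thm:codiamond} is a very large constant, and a practical algorithm would be welcome even for independence number two. Finally, we showed that finding a clique of logarithmic size reduces to \CE{} on $4K_1$-free graphs. We do not know whether there is a reduction in the other direction, or whether the problem is complete for one of the classes of limited nondeterminism from~\cite{PY96}.

\end{document}
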